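\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\BSR}{BSR}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
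\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention*}{Convention and Notation}
\numberwithin{equation}{section}

\title[Optimal Bounds for Bernstein--Sato Roots]{Optimal Bounds for Bernstein--Sato Roots in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 13A35}
\keywords{Bernstein--Sato roots, unit Frobenius modules, Cartier operators}

\begin{document}

\begin{abstract}
Takeuchi proved that a coherent submodule of a finitely generated unit $F^e$-module on a regular variety over an $F$-finite field has finitely many Bernstein--Sato roots. We determine how many it can have. On affine space, if the unit module is a subquotient of one generated by an $r\times r$ matrix of degree at most $\delta(p^e-1)$, there are at most $r2^\delta(2^d-1)$ roots with respect to a polynomial of degree $d$. We find the exact maximum in every dimension and every characteristic.

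We also bound the denominators of the roots, optimally in a large range. For the structure sheaf, we show that the largest number of roots of a polynomial of degree $d$ has order exactly $2^d$, and that it equals $1+\binom{d-1}{n}$ for isolated singularities in $n$ variables, $2\le n<d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a nonzero complex polynomial $f$, the Bernstein--Sato polynomial is the monic generator of the ideal of all $b(s)$ such that $b(s)f^s\in\cD[s]f^{s+1}$. Its roots are rational by a theorem of Kashiwara~\cite{Kas76}. The same definition makes sense with $f^s$ replaced by $uf^s$, for a section $u$ of a holonomic $\cD$-module.

In characteristic $p$, the subject begins with Musta\c{t}\u{a}--Takagi--Watanabe~\cite{MTW05} and Musta\c{t}\u{a}~\cite{Mus09}. Bitoun~\cite{Bit18} attached to $f$ a set $\BSR(f)\subset\Z_p$ of \emph{Bernstein--Sato roots}. He identified it with the set of negatives of the $F$-jumping exponents of $f$ in $\Z_{(p)}\cap(0,1]$. Takeuchi~\cite{Tak26} then defined $\BSR(M,f)\subset\Z_p$ for an $\cO_X$-submodule $M$ of any $\cD_X$-module $\sM$.

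Suppose that $\sM$ is a locally finitely generated unit (lfgu) $F^e$-module and that $M$ is coherent. By \cite[Theorem~1.1]{Tak26}, the set $\BSR(M,f)$ is finite. It lies in $\Z_{(p)}$ if $M$ is a root of $\sM$, and in $\Z_{(p)}\cap[-1,0]$ if $M$ is the minimal root. These statements rest on a boundedness assumption, which is verified there for schemes of finite type over an $F$-finite field. Over a finite field, rationality is obtained for every coherent $M$ \cite[Lemma~2.15, Theorem~2.18]{Tak26}.

The bound on the number of roots that comes out of this proof grows with the number of variables and with the degrees of the generators of $M$. For a polynomial $f$ of degree $d$ in $n$ variables, the argument of Blickle--Musta\c{t}\u{a}--Smith~\cite[\S3]{BMS08} gives $\#\BSR(f)\le\binom{n+d}{n}$. For isolated singularities, Katzman--Lyubeznik--Zhang~\cite{KLZ11} bound the number of $F$-jumping exponents by means of the Jacobian ideal. A related estimate is the bound $(d+1)^n$ for the $\cD$-module length of $\cO_X[f^{-1}]$ in~\cite{KMSZ18}.

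\medskip

In this paper we obtain the optimal quantitative form of Takeuchi's theorem on affine space. Let $k$ be an $F$-finite field, $R=k[x_1,\dots,x_n]$, and $q=p^e$. An $r\times r$ matrix $U$ over $R$, viewed as a morphism $R^r\to F_q^\ast R^r=R^r$, generates an lfgu $F^e$-module $\sU(U)$. We say that a unit $F^e$-module has \emph{type $(r,\delta)$} if it is a subquotient of some $\sU(U)$, where the entries of $U$ have degree at most $\delta(q-1)$. Every lfgu $F^e$-module over $R$ has a type, as one sees by lifting the structure morphism of a root to a free module. For instance, $R$ has type $(1,0)$ and $R[g^{-1}]$ has type $(1,\deg g)$.

The \emph{period} of $\alpha\in\Z_{(p)}$ is the least $\ell\ge1$ such that $(q^\ell-1)\alpha\in\Z$. For fixed $d\ge1$, put
\[
b_c(\delta)=\binom{\delta+d}{c}-\binom{\delta}{c}\qquad(c\ge1,\ \delta\ge-1),
\]
where $\binom{-1}{c}$ is read as $0$.

\begin{thm}\label{thm:bounds}
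Let $\sM$ be a unit $F^e$-module of type $(r,\delta)$ over $R$, let $M\subset\sM$ be any finitely generated $R$-submodule, and let $f\in R$ be nonzero of degree at most $d$. Then the following hold.
\begin{enumerate}
\item We have
\[
\#\BSR(M,f)\le r\sum_{c=1}^n b_c(\delta)\le r\,2^\delta(2^d-1).
\]
\item At most $r\sum_{c=1}^nb_c(\delta-1)$ elements of $\BSR(M,f)$ lie outside $\Z_{<0}$.
\item We have $\BSR(M,f)\subset\Z_{(p)}$, and every non-integral element has period at most
\[
r\max_{1\le c\le n}b_c(\delta-1).
\]
\end{enumerate}
\end{thm}

Thus the number of roots and their periods are bounded independently of $M$, $n$, $k$ and $q$. Parts~(1) and~(2) hold for a class of $\cD$-modules that need not have a Frobenius structure (Theorem~\ref{thm:Dmodules}). The theorem also passes to all regular schemes of finite type over $k$ (Corollary~\ref{cor:finitetype}). We do not treat more general $F$-finite schemes.

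None of the three bounds can be lowered.

\begin{thm}\label{thm:optimal}
Assume that $k$ is infinite, and let $n,r,d\ge1$ and $\delta\ge0$.
\begin{enumerate}
\item For every $q$, the first inequality in Theorem~\ref{thm:bounds}(1) is an equality for some $(\sM,M,f)$.
\item If $\delta\ge1$ and $q$ is large in terms of $r,\delta,d$, the bound in Theorem~\ref{thm:bounds}(2) is attained, with $M$ the minimal root of $\sM$.
\item If $d\le\min(n,\delta)$ and $q$ is large in terms of $r,\delta,d$, the bound in Theorem~\ref{thm:bounds}(3) is attained, again with $M$ the minimal root of $\sM$.
\end{enumerate}
\end{thm}

Since $e$ may be large, these examples exist in every characteristic. Part~(2) excludes $\delta=0$, which is Bitoun's original setting. That case requires different constructions.

\begin{thm}\label{thm:O}
Let $f\in R$ be nonzero of degree at most $d$.
\begin{enumerate}
\item We have $\#\BSR(f)\le\sum_{c=0}^n\binom{d-1}{c}\le2^{d-1}$.
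\item If $R/(f)$ is regular outside finitely many closed points, then $\#\BSR(f)\le1+\binom{d-1}{n}$. For $2\le n<d$, this bound is attained in infinitely many characteristics.
\item There is an absolute constant $\epsilon>0$ such that, for every $d\ge1$, some polynomial over $\Z$ of degree at most $d$ has at least $\epsilon\,2^d$ Bernstein--Sato roots modulo infinitely many primes.
\end{enumerate}
\end{thm}

We do not know the best constant in~(3), nor the growth rate when $p$ is fixed.

\medskip

Let us outline the arguments. Following \cite{MTW05,Tak26}, we detect roots as $p$-adic limits of the places where a chain of submodules jumps. As in \cite{BMS08,Bli13,Tak26}, we count jumps inside a space of polynomials of bounded degree, using Anderson's observation~\cite{And00} that Cartier operators contract degrees. Counting all jumps cannot prove Theorem~\ref{thm:bounds}; see Remark~\ref{rem:levels}. Instead we sort the roots by the codimension $c$ of their supports and pass to the generic fibre of a projection to $\A^{n-c}$. There the Cartier operator contracts $\deg+c$, so these roots are visible in degree $\delta+d-c$. The shift by $c$ is the one familiar from the Chevalley--Warning theorem. It removes the dependence on $n$ and makes the count exact.

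Section~\ref{sec:Cartier} contains the counting argument, and Section~\ref{sec:D} deduces Theorem~\ref{thm:bounds}. Theorems~\ref{thm:optimal} and~\ref{thm:O} are proved in Sections~\ref{sec:optimal} and~\ref{sec:O}.

\begin{convention*}
We keep $k,R,q,r,\delta,d,f$ as above, and set
\[
E=R^r,\qquad\Delta=\delta+d.
\]
We write $\cD=\bigcup_m\cD^{(m)}$, where $\cD^{(m)}=\operatorname{End}_{R^{p^m}}(R)$. For $\alpha\in\Z_p$, we write $\alpha=\sum_{m\ge0}a_mq^m$ with $0\le a_m<q$, and put $\alpha_m=\sum_{i<m}a_iq^i$. For a vector or a matrix, the superscript $[q^m]$ means that every entry is raised to the power $q^m$. For a submodule $J\subset E$, the submodule $J^{[q^m]}$ is generated by the $g^{[q^m]}$ with $g\in J$. The sum of the entries of a real vector $v$ is $|v|$, and $\one=(1,\dots,1)$.
\end{convention*}

\section{Sequences of Cartier Operators}\label{sec:Cartier}

\subsection{Review of the Cartier Operator}
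Fix a nonzero additive map $\sigma\colon k\to k$ with $\sigma(a^qb)=a\sigma(b)$. For $a\in k$ and $v\in\Z_{\ge1}^n$, set
\[
\Phi(ax^{v-\one})=\begin{cases}\sigma(a)\,x^{v/q-\one}&\text{if }v\in q\Z^n,\\0&\text{otherwise.}\end{cases}
\]
Then $\Phi$ generates the $F_{q\ast}R$-module $\Hom_R(F_{q\ast}R,R)$, and
\begin{equation}\label{eq:degree}
\deg\Phi(g)+n\le\frac{\deg g+n}{q}\qquad(g\in R).
\end{equation}
Since the units of $R$ are constants, \eqref{eq:degree} holds for every generator.

Let $\Phi$ and $\cD$ act on $E$ coordinatewise. For submodules $G,J\subset E$, expansion in a basis of $R$ over $R^{q^m}$ gives the standard facts (cf.~\cite{AMBL05,BMS08})
\begin{equation}\label{eq:adj}
\Phi^m(G)\subset J\iff G\subset J^{[q^m]},\qquad\qquad\cD^{(em)}G=\Phi^m(G)^{[q^m]}.
\end{equation}

\subsection{\texorpdfstring{The $\nu$-invariants and Their Supports}{The nu-invariants and Their Supports}}\label{subsec:nu}
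Let $U_\bullet=(U_m)_{m\ge0}$ be a sequence of $r\times r$ matrices over $R$ with entries of degree at most $\delta(q-1)$, and put $\kappa_m=\Phi\circ U_m$. Let $P\subset E$ be a submodule preserved by every $\kappa_m$, and let $N\subset E/P$ be any submodule. For $m,a\ge0$, define the submodule
\[
N_m(a)=\kappa_{m-1}\cdots\kappa_0(f^aN)\subset E/P.
\]
It decreases with $a$, and $N_m(a+q^m)=fN_m(a)$. For $\alpha\in\Z_p$, put
\[
Q_m(\alpha)=N_m(\alpha_m)/N_m(\alpha_m+1).
\]
The map $\kappa_m\circ f^{a_m}$ sends $N_m(\alpha_m+i)$ onto $N_{m+1}(\alpha_{m+1}+i)$ for $i=0,1$. Hence it induces a surjection
\begin{equation}\label{eq:surj}
F_{q\ast}Q_m(\alpha)\longrightarrow Q_{m+1}(\alpha).
\end{equation}
The closed sets $\Supp Q_m(\alpha)$ therefore decrease with $m$, and so they stabilize.

\begin{defn}
Let $Z_\alpha$ be the stable value of $\Supp Q_m(\alpha)$. We define
\[
\nu(N)=\{\alpha\in\Z_p\mid Z_\alpha\ne\emptyset\}=\{\alpha\in\Z_p\mid Q_m(\alpha)\ne0\text{ for all }m\},
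\]
and we let $\nu^c(N)$ be the set of $\alpha\in\nu(N)$ with $\dim Z_\alpha=n-c$.
\end{defn}

Since $Q_0(\alpha)=N/fN$, we have $Z_\alpha\subset V(f)$, so $\nu(N)=\bigsqcup_{c=1}^n\nu^c(N)$. For a constant sequence $U_\bullet$, the set $\nu(N)$ is the set $\nu_f(q^\infty;N)$ of \cite[Definition~2.8, Lemma~2.9]{Tak26}.

\subsection{Counting in a Fixed Codimension}

\begin{prop}\label{prop:count}
Assume that multiplication by $f$ is injective on $N_m(0)$ for every $m$. Then, for $1\le c\le n$,
\[
\#\nu^c(N)\le r\,b_c(\delta),\qquad\#\bigl(\nu^c(N)\setminus\Z_{<0}\bigr)\le r\,b_c(\delta-1).
\]
\end{prop}

\begin{proof}
If $k$ is finite, the modules $N_m(a)$ commute with extension of scalars to $\bar k$. We may therefore assume that $k$ is infinite. Let $\Sigma$ be a nonempty finite subset of $\nu^c(N)$. Put $t=\Delta-1$ if $\Sigma\cap\Z_{<0}=\emptyset$, and $t=\Delta$ otherwise. We must show that $\#\Sigma\le r\,b_c(t-d)$.

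\smallskip\noindent
\emph{Step 1: passing to a generic fibre.}
By Noether normalization, after a linear change of coordinates, $\bigcup_{\alpha\in\Sigma}Z_\alpha$ is finite over $\Spec k[x_{c+1},\dots,x_n]$. Each $Z_\alpha$ maps onto this space, since it has dimension $n-c$. Let $K=k(x_{c+1},\dots,x_n)$, and indicate by a subscript $K$ the localization to $R_K=K[x_1,\dots,x_c]$. For $\alpha\in\Sigma$ and large $m$, the $K$-vector space $Q_m(\alpha)_K$ is nonzero and finite-dimensional.

The localization of $\Phi$ generates $\Hom_{R_K}(F_{q\ast}R_K,R_K)$. It thus satisfies \eqref{eq:degree} with $c$ in place of $n$, degrees now being taken in $x_1,\dots,x_c$. For $s\in\R$, let $W_s\subset(E/P)_K$ be the image of the space of vectors whose entries have degree at most $s-c$. For an integer $s\ge-1$, this space of vectors has dimension $r\binom sc$. We obtain
\begin{equation}\label{eq:W}
\dim_KW_t/W_{t-d}\le r\,b_c(t-d),\qquad
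\kappa_m(f^aW_s)\subset W_{(s+\delta(q-1)+da)/q}.
\end{equation}

\smallskip\noindent
\emph{Step 2: each root is visible in $W_t$.}
Fix $\alpha\in\Sigma$. For large $m$, let $s_m$ be the least integer such that $N_m(\alpha_m)_K\cap W_{s_m}$ surjects onto $Q_m(\alpha)_K$. By \eqref{eq:surj} and \eqref{eq:W},
\[
s_{m+1}-\Delta\le\frac{(s_m-\Delta)-d(q-1-a_m)}{q}.
\]
The integer $s_m-\Delta$ therefore decreases strictly while it is positive. Once nonpositive it stays nonpositive, and once negative it stays negative. If $\alpha\notin\Z_{<0}$, then $a_m\ne q-1$ for infinitely many $m$, so $s_m-\Delta$ does become negative. In all cases $s_m\le t$ for large $m$. As $Q_m(\alpha)_K\ne0$, it follows that
\begin{equation}\label{eq:drop}
N_m(\alpha_m)_K\cap W_t\supsetneq N_m(\alpha_m+1)_K\cap W_t.
\end{equation}

\smallskip\noindent
\emph{Step 3: the count.}
Choose $m$ so large that \eqref{eq:drop} holds for all $\alpha\in\Sigma$ and the integers $\alpha_m$ are distinct. Put $G=N_m(0)_K$. The descending chain $N_m(a)_K\cap W_t$, for $0\le a\le q^m$, runs from $G\cap W_t$ to $fG\cap W_t$ and drops at least $\#\Sigma$ times. Multiplication by $f$ embeds $G\cap W_{t-d}$ in $fG\cap W_t$. Hence
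\[
\#\Sigma\le\dim_K(G\cap W_t)-\dim_K(G\cap W_{t-d})\le\dim_KW_t/W_{t-d}\le r\,b_c(t-d).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:levels}
No bound in terms of $r,\delta,d$ holds for the number of jumps at a finite level, which is the quantity bounded in \cite[Proposition~2.12]{Tak26}. Take $N=R=k[x,y_0,\dots,y_{q-1}]$, $f=x$, and $U_m=\sum_jx^jy_j^q$, so that one may take $(r,\delta,d)=(1,3,1)$. Induction on $m\ge1$ gives
\[
N_m(aq^{m-1})=(y_j\mid j<q-a)+x\,(y_0,\dots,y_{q-1})\qquad(0\le a\le q).
\]
There are thus at least $q$ jumps in $[0,q^m)$ for every $m\ge1$, whereas $\#\nu(N)\le8$.
\end{rem}

\section{\texorpdfstring{Bounds for $\cD$-modules and Unit Frobenius Modules}{Bounds for D-modules and Unit Frobenius Modules}}\label{sec:D}

\subsection{Review of Bernstein--Sato Roots}
Let $M$ be a finitely generated $R$-submodule of a $\cD$-module $\sM$. By \cite[Proposition~4.10]{Tak26},
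\begin{equation}\label{eq:BSR}
\alpha\in\BSR(M,f)\iff\cD^{(em)}f^{\alpha_m}M\ne\cD^{(em)}f^{\alpha_m+1}M\quad\text{for all }m\ge1.
\end{equation}
The reader may take this as the definition. It shows that $\BSR(\varphi(M),f)\subset\BSR(M,f)$ for every morphism $\varphi$ of $\cD$-modules.

Let $\sL_\alpha=R[f^{-1}]f^\alpha$, on which $\xi\in\cD^{(em)}$ acts by $\xi(gf^\alpha)=f^{-\alpha_m}\xi(f^{\alpha_m}g)f^\alpha$. For $i\in\Z$, sending $f^{\alpha+i}$ to $f^i\cdot f^\alpha$ identifies $\sL_{\alpha+i}$ with $\sL_\alpha$. If $\alpha\notin\Z$, then \cite[Propositions~4.12 and~4.16]{Tak26} give
\begin{equation}\label{eq:L}
\alpha+i\in\BSR(M,f)\iff\cD(f^iMf^\alpha)\ne\cD(f^{i+1}Mf^\alpha)\quad\text{in }\sM\otimes_R\sL_\alpha.
\end{equation}

\subsection{The Number of Roots}

\begin{const}
Let $U_\bullet$ be as in \S\ref{subsec:nu}. Let $E_0,E_1,\dots$ be copies of $E$, and put
\[
\sU(U_\bullet)=\varinjlim\bigl(E_0\xrightarrow{\,U_0\,}E_1\xrightarrow{U_1^{[q]}}E_2\xrightarrow{U_2^{[q^2]}}\cdots\bigr).
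\]
The transition maps from $E_m$ onwards are $\cD^{(em)}$-linear, so $\sU(U_\bullet)$ is a $\cD$-module. Let $\iota\colon E=E_0\to\sU(U_\bullet)$ be the natural map. A constant sequence gives the unit module $\sU(U)$ with its usual $\cD$-module structure.
\end{const}

\begin{lem}\label{lem:compare}
For every submodule $N\subset E$, we have $\BSR(\iota(N),f)=\nu(N)$.
\end{lem}

\begin{proof}
Write $M=\iota(N)$. We have $N_m(a)=\Phi^m(U_{m-1}^{[q^{m-1}]}\cdots U_0f^aN)$. By \eqref{eq:adj}, the image of $f^aN$ in $E_m$ generates the $\cD^{(em)}$-module $N_m(a)^{[q^m]}$. So \eqref{eq:BSR} gives $\BSR(M,f)\subset\nu(N)$.

Conversely, suppose that $f^{\alpha_m}M\subset\cD^{(em)}f^{\alpha_m+1}M$. As $N$ is finitely generated, the same inclusion holds for the image of $N$ in some $E_j$ with $j\ge m$. Multiply it by $f^{\alpha_j-\alpha_m}$, which commutes with $\cD^{(em)}$, and apply $\cD^{(ej)}$. This gives $N_j(\alpha_j)^{[q^j]}\subset N_j(\alpha_j+1)^{[q^j]}$, that is, $Q_j(\alpha)=0$.
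\end{proof}

\begin{thm}\label{thm:Dmodules}
Parts~(1) and~(2) of Theorem~\ref{thm:bounds} hold for every $\cD$-module subquotient $\sM$ of $\sU(U_\bullet)$ and every finitely generated $R$-submodule $M\subset\sM$.
\end{thm}

\begin{proof}
Lifting $M$ to a finitely generated submodule of $\sU(U_\bullet)$ can only enlarge the set of roots. So we may assume that $M$ is the image of a submodule $N\subset E_j$ for some $j$. Replacing $U_0,\dots,U_{j-1}$ by identity matrices does not change $\sU(U_\bullet)$, and reduces us to $j=0$. Now apply Lemma~\ref{lem:compare} and Proposition~\ref{prop:count} with $P=0$, and sum over $c$. Finally, $\sum_{c\ge1}b_c(\delta)=2^\delta(2^d-1)$.
\end{proof}

\subsection{The Denominators}
Let $\sM$ be an lfgu $F^e$-module over $R$ with structure isomorphism $\theta\colon\sM\to F_q^\ast\sM$. Recall that a \emph{root} of $\sM$ is a finitely generated submodule $G$ with $\theta(G)\subset F_q^\ast G$ and $\sM=\bigcup_mF_q^{m\ast}G$. The map $C=(\Phi\otimes\mathrm{id})\circ\theta$ is a Cartier operator on $\sM$. For $\sM=\sU(U)$, the submodule $\iota(E)$ is a root, and $C\circ\iota=\iota\circ\kappa$ with $\kappa=\Phi\circ U$. We use three known results.
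\begin{itemize}
\item[(a)] There is a root $N$ contained in every root $G$. It equals $C^j(G)$ for $j\gg0$, and satisfies $C(N)=N$ and $\cD N=\sM$ \cite[Proposition~5.3, Lemma~5.15 and its proof, Proposition~5.16]{Tak26}.
\item[(b)] For finitely generated $M\subset\sM$, we have $\alpha\in\BSR(M,f)$ if and only if $C^m(f^{\alpha_m}M)\ne C^m(f^{\alpha_m+1}M)$ for all $m$ \cite[Theorem~5.17]{Tak26}. This holds over any regular $F$-finite ring $S$ with a chosen generator of $\Hom_S(F_{q\ast}S,S)$.
\item[(c)] The $\cD$-module $\sM$ has finite length \cite[\S5]{Lyu97}, \cite[Theorem~2.5]{AMBL05}. The case $e>1$ follows from the case $e=1$, applied to $\bigoplus_{0\le i<e}F^{i\ast}\sM$.
\end{itemize}

\begin{lem}\label{lem:simple}
Let $M\subset\sM$ be finitely generated, and let $\alpha\in\BSR(M,f)\setminus\Z$. Then $\sM$ has a unit subquotient $\sS$ on which $f$ is injective, and whose minimal root $N$ satisfies $\alpha\in\BSR(N,f)+\Z$.
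\end{lem}

\begin{proof}
Call a $\cD$-module \emph{resonant} if its tensor product with $\sL_\alpha$ has a nonzero $\cD$-module subquotient supported on $V(f)$. The two modules in \eqref{eq:L} agree after inverting $f$, so $\sM$ is resonant. Tensoring with $\sL_\alpha$ is exact. Hence any finite filtration of a resonant module has a resonant graded piece. By~(c), $\sM$ has a resonant subquotient $\sS$ that is simple as a unit $F^e$-module. The $f$-power torsion of $\sS$ is a proper unit submodule, so it is zero.

The $\cD$-module $\sS$ is semisimple (cf.~\cite[\S5]{Lyu97}). Indeed, $\theta$ is $\cD$-linear, and $F_q^\ast$ is an autoequivalence of the category of $\cD$-modules by Frobenius descent. So the $\cD$-socle of $\sS$ is a unit submodule, and it is nonzero by~(c). Consequently $\sS$ has a resonant simple direct summand $\sT$. The projection $N'$ of $N$ to $\sT$ is nonzero, because $\cD N=\sS$.

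Put $\sN=\sT\otimes\sL_\alpha$. Over $R[f^{-1}]$ the $\cD$-module $\sL_\alpha$ is invertible, so $\sN$ is simple over $\cD[f^{-1}]$. Choose $\cD$-submodules $\sN_1\subsetneq\sN_2\subset\sN$ with quotient supported on $V(f)$. Then $\sN_1[f^{-1}]=\sN_2[f^{-1}]=\sN$. Hence
\[
\cD(f^iN'f^\alpha)\subset\sN_1\ne\sN\qquad(i\gg0).
\]
On the other hand, the union of the modules $\cD(f^iN'f^\alpha)$ over $i\in\Z$ is nonzero and stable under $\cD$ and $f^{-1}$, so it equals $\sN$. Two consecutive members of this chain must differ. By \eqref{eq:L}, some $\alpha+i$ lies in $\BSR(N',f)\subset\BSR(N,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By Theorem~\ref{thm:Dmodules}, only~(3) remains. Let $\alpha\in\BSR(M,f)\setminus\Z$, and take $\sS$ and $N$ as in Lemma~\ref{lem:simple}. After adding an integer to $\alpha$, we may assume that $\alpha\in\BSR(N,f)$.

Write $\sS=\sU'/\sU''$ with unit submodules $\sU''\subset\sU'\subset\sU(U)$, and put $P=\iota^{-1}(\sU'')$. Then $\kappa(P)\subset P$, and $E/P$ embeds in $\sU(U)/\sU''$ compatibly with the Cartier operators. By flatness of Frobenius, $(E/P)\cap\sS$ is a root of $\sS$. So $N\subset E/P$ and $\kappa(N)=N$ by~(a), and $\BSR(N,f)=\nu(N)$ by~(b). Proposition~\ref{prop:count} applies to $N$, because $N_m(0)=N\subset\sS$.

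We now use the digit shift $T(\beta)=(\beta-\beta_1)/q$, as in \cite[Lemma~2.16]{Tak26}. Since $\kappa(N)=N$, we have $N_m(a)=N_{m+1}(qa)$. Also
\[
q\,T(\beta)_m\le\beta_{m+1}<q\,(T(\beta)_m+1).
\]
Thus $Q_{m+1}(\beta)$ is a subquotient of $Q_m(T(\beta))$, and $Z_\beta\subset Z_{T(\beta)}$. In particular, $T$ preserves the finite set $\nu(N)\setminus\Z$. Some $\gamma=T^j(\alpha)$ therefore lies on a cycle, say of length $\ell$. The sets $Z_\beta$ are constant along this cycle, so the cycle lies in a single $\nu^c(N)$. Proposition~\ref{prop:count} gives $\ell\le r\,b_c(\delta-1)$. Finally, $\gamma\equiv q^\ell\gamma$ and $\alpha\equiv q^j\gamma$ modulo $\Z$, so $(q^\ell-1)\alpha\in\Z$.
\end{proof}

\subsection{Schemes of Finite Type}

\begin{cor}\label{cor:finitetype}
Let $X$ be a regular scheme of finite type over $k$, let $\sM$ be an lfgu $F^e$-module on $X$, and let $f\in\Gamma(X,\cO_X)$. For every coherent $M\subset\sM$, we have $\BSR(M,f)\subset\Z_{(p)}$. The number of roots and their denominators are bounded independently of $M$.
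\end{cor}

\begin{proof}
The set of roots is the union of the sets of roots on the members of a finite open cover \cite[Lemma~2.10 and its proof]{Tak26}. So we may assume that $X=\Spec S$ is closed in $\A^n_k$ and that $\Hom_S(F_{q\ast}S,S)$ is free over $F_{q\ast}S$. Then $\sM$ carries a Cartier operator $C$ for which~(b) holds. Lift $f$ to a nonzero polynomial, of degree at most $d$ say.

Fix a root $G$ of $\sM$ and a surjection $E=R^r\to G$. Since $F_{q\ast}E$ is projective, $C|_G$ lifts to an operator $\Phi\circ U$ on $E$. Choose $\delta$ such that the entries of $U$ have degree at most $\delta(q-1)$. We claim that the bounds of Theorem~\ref{thm:bounds} hold for these $n,r,\delta,d$.

A Cartier $R$-module $H$ corresponds to a morphism $H\to F_q^\ast H$, and hence generates a unit module $H^u$ over $R$ \cite[Propositions~5.4 and~5.12]{Tak26}. This functor is exact and kills nilpotent modules. For finitely generated $H$, the natural map $H\to H^u$ commutes with $C$, and its kernel is killed by a power of $C$.

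The module $M$ lies in a root $H=F_{X,q}^{j\ast}G$, and $C^j(H)\subset G$. Hence $H^u=G^u$ is a quotient of $\sU(U)$. Suppose that $C^i$ kills the kernel of $H\to H^u$. If $C^m(f^{\alpha_m}M)$ and $C^m(f^{\alpha_m+1}M)$ have the same image in $H^u$, then applying $C^i\circ f^{(\alpha_{m+i}-\alpha_m)/q^m}$ shows that the corresponding modules at level $m+i$ are equal. By~(b), $M$ has the same Bernstein--Sato roots as its image in $H^u$. Theorem~\ref{thm:bounds} now proves the claim.
\end{proof}

\section{Optimality of the Bounds}\label{sec:optimal}

We begin with a way of exhibiting Bernstein--Sato roots of a minimal root.

\begin{lem}\label{lem:certificate}
Let $U$ be an $r\times r$ matrix over $R$, let $\alpha=\sum a_mq^m\in\Z_p$, and let $J_0,J_1,\dots$ be proper submodules of $E$. Assume that the sequence $(a_m,J_m)_{m\ge0}$ is periodic, that $fE\subset J_0$, and that
\[
f^{a_m}Ug\in J_{m+1}^{[q]}\iff g\in J_m\qquad(g\in E,\ m\ge0).
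\]
Then $\alpha\in\BSR(M,f)$, where $M$ is the minimal root of $\sU(U)$.
\end{lem}

\begin{proof}
By \eqref{eq:adj}, a submodule $G\subset E$ satisfies $\kappa(f^{a_m}G)\subset J_{m+1}$ if and only if $G\subset J_m$. Hence, for any submodule $N\not\subset J_0$, induction gives
\[
N_m(\alpha_m)\not\subset J_m,\qquad N_m(\alpha_m+1)\subset J_m,
\]
and so $\alpha\in\nu(N)$. Taking $N=E$, we see that $\kappa^j(E)\not\subset J_0$ whenever $j$ is a multiple of the period of the sequence. We may therefore take $N=\kappa^j(E)$. For large $j$ we have $\iota(N)=M$ by~(a), and Lemma~\ref{lem:compare} applies.
\end{proof}

\subsection{Hyperplane Arrangements}
Let $\delta'\ge0$, choose distinct elements $\lambda_1,\dots,\lambda_{d+\delta'}$ of $k$, and put
\[
l_j=x_1+\lambda_jx_2+\dots+\lambda_j^{n-1}x_n+\lambda_j^n,\qquad f=l_1\cdots l_d,\qquad h=l_{d+1}\cdots l_{d+\delta'}.
\]
Let $\Omega$ be the set of subsets $S\subset\{1,\dots,d+\delta'\}$ that meet $\{1,\dots,d\}$ and have at most $n$ elements. Then $\#\Omega=\sum_{c=1}^nb_c(\delta')$. For $S\in\Omega$, Vandermonde determinants show that the $l_j$ with $j\in S$ are part of a coordinate system, and that the prime ideal $\fp_S$ they generate contains no other $l_j$.

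Choose distinct positive integers $w(S,i)$, for $S\in\Omega$ and $1\le i\le r$, such that $w(S,i)<w(S',i)$ whenever $S\subsetneq S'$. They can all be taken less than $W=r2^{d+\delta'}$. Define
\[
g_{S,i}=\prod_{j\in S,\ j\le d}l_j^{\,w(S,i)}\prod_{j\notin S}l_j^{\,W},\qquad J_{S,i}=\{g\in E\mid g_i\in\fp_S\}.
\]

\begin{lem}\label{lem:colon}
Let $q^m>W$, let $S,S'\in\Omega$, and put $u=h^{q^m-1}f^{q^m-1-w(S,i)}$. Then
\[
\bigl(\fp_S^{[q^m]}:u\,g_{S',i}\bigr)=\begin{cases}\fp_S&\text{if }S'=S,\\R&\text{if }S'\ne S.\end{cases}
\]
\end{lem}

\begin{proof}
The element $ug_{S,i}$ is the product of $\prod_{j\in S}l_j^{q^m-1}$ and an element outside $\fp_S$. This gives the first case. If $S\subsetneq S'$, take $j\in S$ with $j\le d$. If $S\not\subset S'$, take $j\in S\setminus S'$. In either case $l_j^{q^m}$ divides $ug_{S',i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(1)]
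Take $\delta'=\delta$ and $U=h^{q-1}\cdot\mathrm{id}$, so that $\sM=\sU(U)=R[h^{-1}]^r$. Let $N\subset E$ be the direct sum over $i$ of the ideals $(g_{S,i}\mid S\in\Omega)$. Then $N_m(a)=\Phi^m(h^{q^m-1}f^aN)$.

For $\alpha=-1-w(S,i)$ and $q^m>W$, we have $\alpha_m=q^m-1-w(S,i)$. Since $f\in\fp_S$, Lemma~\ref{lem:colon} and \eqref{eq:adj} show that $J_{S,i}$ contains $N_m(\alpha_m+1)$ but not $N_m(\alpha_m)$. So $\alpha\in\nu(N)$. By Lemma~\ref{lem:compare}, $M=\iota(N)$ has at least $r\,\#\Omega$ roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(2)]
Take $\delta'=\delta-1$ and $q>\Delta W$. Let $U$ be diagonal, with entries
\[
u_i=h^{q-1}\sum_{S\in\Omega}g_{S,i}.
\]
These have degree at most $(\delta-1)(q-1)+\Delta W\le\delta(q-1)$. For $a=q-1-w(S,i)$, Lemma~\ref{lem:colon} gives $(\fp_S^{[q]}:f^au_i)=\fp_S$. Apply Lemma~\ref{lem:certificate} to the constant sequence $(a,J_{S,i})$. We find that the minimal root of $\sU(U)$ has the $r\,\#\Omega$ distinct Bernstein--Sato roots
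\[
\frac{a}{1-q}=-1+\frac{w(S,i)}{q-1}\in(-1,0).\qedhere
\]
\end{proof}

\subsection{Roots of Maximal Period}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(3)]
We have $d\le\Delta/2$. For $1\le c\le d$, the number $\binom{\Delta-1}{c}$ is therefore nondecreasing in $c$, while $\binom{\delta-1}{c}/\binom{\Delta-1}{c}$ is nonincreasing. So the maximum of $b_c(\delta-1)$ over $1\le c\le n$ is attained at some $c\ge d$. Fix this $c$.

Let $\mathbf e\in\Z^c$ be the exponent vector of $f=x_1\cdots x_d$, and put
\[
V=\{v\in\Z_{\ge1}^c\mid|v|\le\Delta-1,\ v_j=1\text{ for some }j\le d\}.
\]
Then $\#V=b_c(\delta-1)$. Let $\ell=r\,\#V$, and assume that $q\ge(d\ell+1)\Delta$. List the elements of $V\times\{1,\dots,r\}$ as $(v^m,i_m)$, for $1\le m\le\ell$, in such a way that $|v^1|\ge\dots\ge|v^\ell|$. Extend the list periodically to $m\in\Z$. For $1\le m\le\ell$, put
\[
a_{m-1}=q-m\Delta,\qquad\mu^m=qv^m-v^{m-1}-a_{m-1}\mathbf e.
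\]
The entries of $\mu^m$ are nonnegative, and $|\mu^m|\le q(\delta-1)+dm\Delta\le\delta(q-1)$. Let $U$ be the sum, over $1\le m\le\ell$, of the matrices having $x^{\mu^m}$ in position $(i_m,i_{m-1})$ and zeros elsewhere. Put
\[
\fq_m=(x_1^{v^m_1},\dots,x_c^{v^m_c}),\qquad J_m=\{g\in E\mid g_{i_m}\in\fq_m\}.
\]
By the definition of $V$, we have $fE\subset J_m$ for all $m$.

Fix $1\le m\le\ell$ and $g\in E$. The $i_m$-th coordinate of $f^{a_{m-1}}Ug$ is
\[
\sum_{1\le s\le\ell,\ i_s=i_m}x^{\,qv^s-v^{s-1}+(s-m)\Delta\mathbf e}\,g_{i_{s-1}}.
\]
We claim that every term with $s\ne m$ lies in $\fq_m^{[q]}$. If $v^s_j>v^m_j$ for some $j$, the exponent of $x_j$ is at least $qv^m_j+q-\ell\Delta\ge qv^m_j$. Otherwise $|v^s|<|v^m|$, since $v^s\ne v^m$, and hence $s>m$. Choose $j\le d$ with $v^m_j=1$. The exponent of $x_j$ is then at least $q-v_j^{s-1}+\Delta\ge qv^m_j$. This proves the claim.

The remaining term $x^{qv^m-v^{m-1}}g_{i_{m-1}}$ lies in $\fq_m^{[q]}$ exactly when $g\in J_{m-1}$. By Lemma~\ref{lem:certificate}, the $p$-adic integer $\alpha$ with repeating digits $a_0,\dots,a_{\ell-1}$ is a Bernstein--Sato root of the minimal root of $\sU(U)$. It lies in $(-1,0)$, so $(q^j-1)\alpha\in\Z$ only if its digit sequence is $j$-periodic. As the $\ell$ digits are distinct, $\alpha$ has period $\ell$.
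\end{proof}

\section{The Case of the Structure Sheaf}\label{sec:O}

In this section $q=p$, $r=1$, $U=1$ and $N=R$. Thus $N_m(a)=\Phi^m(f^aR)$ and $\BSR(f)=\nu(R)$. If $f$ is nonconstant, then $-1\in\BSR(f)$ by \eqref{eq:adj}, since $f^{p^m-1}\notin(f)^{[p^m]}$. No other negative integer is a root \cite[Theorem~1.1]{Tak26}. Therefore Theorem~\ref{thm:O}(1) is the case $\delta=0$ of Theorem~\ref{thm:bounds}(2).

\subsection{Roots from Linear Programming}
The following criterion is a version of a known method for computing $F$-thresholds; compare \cite{ST09,Her16}.

\begin{lem}\label{lem:LP}
Let $f=\sum_ix^{\mu_i}$, where the vectors $\mu_i\in\Z_{\ge0}^n$ are linearly independent. Let $I\subset\{1,\dots,n\}$ be nonempty, and let $v\in\Z_{\ge1}^I$. Suppose that $w\in\R_{\ge0}^I$ and $\gamma_i\in\Q_{\ge0}$ satisfy
\[
w\cdot\mu_i|_I\ge1\ \text{ for all }i,\qquad\sum_i\gamma_i\,\mu_i|_I=v,\qquad\lambda:=\sum_i\gamma_i=w\cdot v<1.
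\]
If $(p-1)\gamma_i\in\Z$ for all $i$, then $-\lambda\in\BSR(f)$.
\end{lem}

\begin{proof}
Put $\fq=(x_j^{v_j}\mid j\in I)$ and $a=(-\lambda)_m=(p^m-1)\lambda$. A monomial outside $\fq^{[p^m]}$ has $w$-weight at most $p^m\lambda<a+1$. So $f^{a+1}\in\fq^{[p^m]}$.

The integers $(p^m-1)\gamma_i$ add up to $a$ without carries in base $p$. By Lucas' theorem and the linear independence of the $\mu_i$, the monomial with exponent $(p^m-1)\sum_i\gamma_i\mu_i$ occurs in $f^a$. So $f^a\notin\fq^{[p^m]}$. By \eqref{eq:adj}, $N_m(a)\ne N_m(a+1)$ for every $m$.
\end{proof}

\subsection{Isolated Singularities}

\begin{proof}[Proof of Theorem~\ref{thm:O}(2)]
Let $\fp$ be a regular point of $\Spec R/(f)$. Then $f$ is part of a regular system of parameters of $R_\fp$, so $N_m(a)_\fp=R_\fp$ for $a<p^m$. Hence $\fp\notin Z_\alpha$ unless $\alpha=-1$. All other roots therefore lie in $\nu^n(R)\setminus\Z_{<0}$, and Proposition~\ref{prop:count} gives the bound.

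Now let $2\le n<d$, put $a=d-1$, and let $p\equiv1\pmod{a^n}$. Consider
\[
f=x_1^ax_2+\dots+x_{n-1}^ax_n+x_n^a.
\]
At a critical point, the equations $x_i\partial_if=0$ force all $n$ monomials to vanish. So $x_n=0$, and the equations $\partial_nf=\dots=\partial_2f=0$ give $x_{n-1}=\dots=x_1=0$. Thus the singularity is isolated.

Every monomial of $f$ has weight $1$ for the weights defined by $w_n=1/a$ and $w_i=(1-w_{i+1})/a$. Note that $0<w_i<1/a$ for $i<n$. Let $v\in\Z_{\ge1}^n$ with $|v|\le a$; there are $\binom an$ such vectors. Put $\gamma_0=0$ and $\gamma_i=(v_i-\gamma_{i-1})/a$. For $i\ge1$, induction gives $\gamma_i\in a^{-n}\Z\cap(0,1)$. The combination of the exponent vectors of $f$ with coefficients $\gamma_i$ equals $v$, so $\sum_i\gamma_i=w\cdot v<1$. By Lemma~\ref{lem:LP}, $-w\cdot v$ is a root.

In terms of the partial sums $s_j=v_1+\dots+v_j\in\{1,\dots,a\}$, we have
\[
(-1)^{n-1}a^n\,w\cdot v=\sum_{j=1}^ns_j(-a)^{j-1}.
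\]
Successive reduction modulo $a$ recovers $s_1,\dots,s_n$ from this number. So these $\binom an$ roots are distinct, and $-1$ is one more.
\end{proof}

\subsection{Polynomials with Many Roots}
The preceding examples have at most about $2^d/\sqrt{2\pi d}$ roots. To do better, Proposition~\ref{prop:count} shows that one has to use many codimensions at once. We arrange for at least half of the coordinate strata in $d-O(1)$ variables to contribute different roots. The first step is to realize a prescribed rational number of large height by small exponents.

\begin{lem}\label{lem:game}
Let $B\ge2$ be an integer, $L=1+B+\dots+B^6$, and $V\in L^{-1}\Z$. Let $J$ be a finite set with at least $64$ elements. Then there are $\mu_0,\dots,\mu_6\in\Z^J$ and $\omega\in\R^J$ with $|\omega|=1$ such that, for all $s$ and all $j\in J$,
\[
\sum_{s=0}^6\frac{B^s}{L}\mu_s=V\one,\qquad\omega\cdot\mu_s=V,\qquad V-4B\le\mu_{s,j}\le V+4B,\qquad\omega_j\ge\frac{1}{3^6\,\#J}.
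\]
\end{lem}

\begin{proof}
Let $e_0,\dots,e_6$ be the standard basis of $\R^7$. The affine hyperplane $\Pi=\{u\mid\sum_sB^su_s=LV\}$ contains both $V\one$ and the integer point $LVe_0$. The vectors $\varepsilon_s=e_s-Be_{s-1}$, for $1\le s\le6$, form a basis of its direction space. Hence
\[
V\one=z+\sum_{s=1}^6\theta_s\varepsilon_s\qquad\text{with }z\in\Pi\cap\Z^7\text{ and }0\le\theta_s<1.
\]
For $\eta\in\{-1,2\}^6$, put $z_\eta=z+\sum_s\eta_s\varepsilon_s\in\Pi\cap\Z^7$. Its coordinates differ from $V$ by at most $2(B+1)\le4B$. Give $\eta$ the product distribution in which $\eta_s=2$ has probability $(1+\theta_s)/3$. Each $\eta$ then has probability at least $3^{-6}$, and the mean of $z_\eta$ is $V\one$.

Choose a surjection $j\mapsto\eta(j)$ from $J$ to $\{-1,2\}^6$. Let $\mu_{s,j}$ be the $s$-th coordinate of $z_{\eta(j)}$, and define $\omega$ by sharing the probability of each $\eta$ equally among its preimages.
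\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}(3)]
Since $-1$ is always available, it suffices to treat large $d$. We fix an absolute constant $t_0$, large enough for the estimates below to hold for all $t\ge t_0$.

\smallskip\noindent
\emph{Step 1: blocks of variables.}
For each $t$, at least two consecutive integers $n_t$ satisfy $t^2\le2^{n_t}\le4t^2$. The possible values of $\sum_{t=t_0}^{t_1}n_t$ therefore fill an interval of length at least $t_1-t_0+1$. For large $t_1$, the intervals for $t_1$ and $t_1+1$ overlap. So for large $d$ we can choose $t_1$ and the $n_t$ such that
\[
\sum_{t=t_0}^{t_1}n_t=d-t_0-1.
\]
Take disjoint index sets $Y_t$ of size $n_t$, for $t_0\le t\le t_1$, and a variable $y_j$ for each index. Call $J\subset Y_t$ \emph{admissible} if $\#J\ge64$. Call $I\subset\bigsqcup_tY_t$ \emph{good} if every $I\cap Y_t$ is admissible. The proportion of subsets that are not good is at most $\sum_tn_t^{64}/t^2\le1/2$. So there are at least $2^{d-t_0-2}$ good sets.

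\smallskip\noindent
\emph{Step 2: a prime for each admissible set.}
Put $B_t=\lceil\sqrt t\,\rceil$, $L_t=1+B_t+\dots+B_t^6$, and $X_t=n_t^3L_tB_t$. Since $\log X_t=O(n_t)$, the prime number theorem gives at least $8n_tL_tB_t$ primes in $(X_t,2X_t]$. List them in increasing order, and form $2n_t$ consecutive groups of $4L_tB_t$ primes each.

To each admissible $J\subset Y_t$, assign a prime $P_J$ from the group numbered $2\,\#J$. Proceeding by increasing $t$, we can make all the $P_J$ distinct, because $4L_tB_t\ge4t^{7/2}\ge\sum_{t'\le t}2^{n_{t'}}$. The numbers $V_J=P_J/L_t$ satisfy
\begin{equation}\label{eq:V}
n_t^3B_t<V_J\le2n_t^3B_t,\qquad V_{J'}\ge V_J+4B_t\quad\text{if }J\subsetneq J'\subset Y_t.
\end{equation}

\smallskip\noindent
\emph{Step 3: the polynomial.}
Apply Lemma~\ref{lem:game} to $(B_t,V_J,J)$, obtaining $\mu_{J,s}$ and $\omega_J$. Extend them to $Y_t$ by giving $\omega_J$ the entry $0$, and $\mu_{J,s}$ the entry $H_t=2\cdot3^6n_t^4B_t$, at every index outside $J$. All entries of $\mu_{J,s}$ lie in $[0,H_t]$, so $|\mu_{J,s}|\le n_tH_t\le t$. Moreover,
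\begin{equation}\label{eq:dual}
\omega_J\cdot\mu_{J',s}\ge V_J\qquad\text{for all admissible }J,J'\subset Y_t\text{ and all }s.
\end{equation}
Indeed, equality holds if $J=J'$. If $J\subsetneq J'$, the left side is at least $V_{J'}-4B_t$. If $J\not\subset J'$, it is at least $H_t/(3^6n_t)$. In both cases \eqref{eq:V} gives the inequality.

Introduce further variables $z_{J,s}$, and define
\[
f=\sum_{t=t_0}^{t_1}\ \sum_{\substack{J\subset Y_t\\ \text{admissible}}}\ \sum_{s=0}^6\ z_{J,s}\;y^{\mu_{J,s}}\prod_{t'>t}\ \prod_{j\in Y_{t'}}y_j.
\]
The variables $z_{J,s}$ make the exponent vectors linearly independent. A term with index $t$ has degree at most $1+t+\sum_{t'>t}n_{t'}$. This is at most $d$, since $\sum_{t'\le t}n_{t'}\ge t-t_0$.

\smallskip\noindent
\emph{Step 4: a root for each good set.}
Let $I$ be good. Put $J_t=I\cap Y_t$ and $\rho_t=1/V_{J_t}\in(0,1)$, and set
\[
\pi_t^-=\prod_{t'<t}(1-\rho_{t'}),\qquad\pi_t^+=\prod_{t'>t}(1-\rho_{t'}),\qquad\lambda_I=1-\prod_t(1-\rho_t).
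\]
Telescoping gives
\[
\sum_{t'<t}\rho_{t'}\pi_{t'}^-=1-\pi_t^-,\qquad\sum_{t'>t}\rho_{t'}\pi_{t'}^+=1-\pi_t^+,\qquad\sum_t\rho_t\pi_t^\pm=\lambda_I.
\]
We check the hypotheses of Lemma~\ref{lem:LP} with $v=\one\in\Z^I$. Let $w$ be equal to $\rho_t\pi_t^+\omega_{J_t}$ on $J_t$, so that $w\cdot v=\lambda_I$. By \eqref{eq:dual}, a term of $f$ with index $t$ has weight at least $\pi_t^++(1-\pi_t^+)=1$.

Give the term with indices $(t,J_t,s)$ the coefficient $\gamma=\rho_t\pi_t^-B_t^s/L_t$, and give all other terms the coefficient $0$. These coefficients add up to $\lambda_I$. In the resulting combination of exponent vectors, a coordinate $j\in J_t$ receives $\pi_t^-$ from the terms with index $t$, and $1-\pi_t^-$ from the terms with smaller index. So this combination restricts to $v$ on $I$.

It follows that $-\lambda_I\in\BSR(f\bmod p)$ for all good $I$, provided that $p-1$ is divisible by the denominators of the finitely many coefficients $\gamma$ involved. By Dirichlet's theorem there are infinitely many such primes.

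\smallskip\noindent
\emph{Step 5: the roots are distinct.}
We have
\[
1-\lambda_I=\prod_t\frac{P_{J_t}-L_t}{P_{J_t}}.
\]
Given good sets $I\ne I'$, cancel from the two products the factors for which $I\cap Y_t=I'\cap Y_t$. Let $P$ be the largest of the primes $P_J$ that remain. It is the denominator of exactly one remaining factor. It divides no other remaining numerator or denominator, since these are positive and less than $P$. So the two products have different $P$-adic valuations, and $\lambda_I\ne\lambda_{I'}$.

Thus $f\bmod p$ has at least $2^{d-t_0-2}$ Bernstein--Sato roots.
\end{proof}

\end{document}
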